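\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\mathrm d}
\newcommand{\A}{\mathrm A}
\newcommand{\G}{\mathrm G}
\newcommand{\I}{\mathrm I}
\newcommand{\J}{\mathrm J}
\newcommand{\K}{\mathrm K}
\newcommand{\Q}{\mathrm Q}
\newcommand{\T}{\mathrm T}
\newcommand{\Sm}{\mathrm S}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\renewcommand{\leq}{\leqslant}
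\renewcommand{\geq}{\geqslant}

\title{Geodesic Lévy flights with and without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the expected time for a geodesic Lévy flight to find a small ball depends on the starting point, on an arbitrary closed Riemannian manifold. We prove that its deviation from the mean is comparable to a finite sum of explicit integrals over broken geodesics. Distinct conjugate points always make the deviation blow up when the Lévy exponent is small. We obtain its order on Zoll manifolds of every dimension, and its exponent at almost every conjugate point of every closed surface. However, blow-up does not require conjugate points. In every dimension $n\geq 3$ we construct a closed manifold without conjugate points on which the deviation diverges at a polynomial rate.
\end{abstract}

\maketitle

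\section{Introduction}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\geq 2$, and let $\alpha\in\left]0,1\right[$. The geodesic Lévy flight of Applebaum--Estrade \cite{AE} is the Feller process $(X_t)$ whose generator acts on smooth functions by
\[
\A f(x)=c_{n,\alpha}\,\mathrm{p.v.}\int_{T_xM}\bigl(f(\exp_xv)-f(x)\bigr)\frac{\dd v}{|v|^{n+2\alpha}},\qquad c_{n,\alpha}=\frac{4^\alpha\Gamma(n/2+\alpha)}{\pi^{n/2}|\Gamma(-\alpha)|}.
\]
It moves by jumps along geodesics, with uniform directions and heavy-tailed lengths. Given a target $q\in M$, let $u_{q,\eps}(p)$ be the expected hitting time of $B(q,\eps)$ from $p$, and let $\overline u_{q,\eps}$ be its average over $M$. We are concerned with the deviation
\[
D_\eps(p,q)=\overline u_{q,\eps}-u_{q,\eps}(p),
\]
which is the time saved by starting the search at $p$. We call a pair of distinct points \emph{anomalous} if $D_\eps(p,q)\to\infty$ as $\eps\to0$.

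Chaubet, Guedes Bonthonneau, Lefeuvre and Tzou \cite{CGLT} showed that the flat torus and Anosov manifolds have no anomalous pair, and that on the round sphere only antipodal pairs can be anomalous. Chaubet, Godfried and Tzou \cite{CGT} proved that on a Zoll surface every anomalous pair is conjugate, and that the rate of blow-up is given by the singularity of the conjugate locus. These results suggest that anomalies and conjugate points are the same phenomenon. We show that on a general closed manifold one implication holds and the other fails.

Our starting point is a formula that needs no geometric assumption. Introduce the positive operators
\[
\I f(x)=\int_M\frac{f(y)\,\dd y}{d(x,y)^{n-2\alpha}},\qquad
\J f(x)=\int_0^\infty\!\!\int_{S_xM}f(\exp_x tv)\,\frac{\dd v\,\dd t}{(1+t)^{1+2\alpha}}.
\]
Put $N=\lfloor n/(2\alpha)\rfloor\geq1$ and, for $\eps\geq0$,
\[
W_\eps(p,q)=\sum_{m=0}^N(\I\J)^m\Phi_\eps(p),\qquad \Phi_\eps=\bigl(\eps+d(\cdot,q)\bigr)^{2\alpha-n}.
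\]
The $m$-th term is an integral over chains of $m$ geodesic segments from $p$ to $q$, with a penalty for the gaps between them. We write $f\lesssim f'$ if $f\leq Cf'+C$ for some $C>0$ independent of $\eps$, and $f\approx f'$ if $f\lesssim f'$ and $f'\lesssim f$.

\begin{theorem}\label{thm:formula}
On every closed manifold,
\[
D_\eps(p,q)\approx W_\eps(p,q)
\]
uniformly for $0<\eps<1/2$ and $d(p,q)>\eps$. For $p\neq q$, the deviation has a finite limit as $\eps\to0$ if $W_0(p,q)<\infty$, and the pair is anomalous otherwise.
\end{theorem}

To compare this with conjugate points, let $\J_Tf(x)=\int_0^T\int_{S_xM}f(\exp_xtv)\,\dd v\,\dd t$. Then
\[
V_{m,T}(r)=\J_T^m\one_{B(q,r)}(p)
\]
is the volume of the set of broken geodesics from $p$, with $m$ legs of length at most $T$, that end in $B(q,r)$. Set
\[
\mathcal V_{m,T}(\eps)=\int_\eps^1r^{2\alpha(m+1)-n}\,V_{m,T}(r)\,\frac{\dd r}r,\qquad
\Lambda_s(\eps)=\int_\eps^1r^{4\alpha-s}\,\frac{\dd r}r .
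\]
Thus $\Lambda_s(\eps)$ has order $\eps^{4\alpha-s}$, $|\log\eps|$ or $1$, according as $4\alpha<s$, $4\alpha=s$ or $4\alpha>s$.

\begin{theorem}\label{thm:conjugate}
Let $p\neq q$. The following holds as $\eps\to0$.
\begin{enumerate}
\item For all $T>0$ and $1\leq m\leq N$ we have $\mathcal V_{m,T}(\eps)\lesssim D_\eps(p,q)\lesssim\Lambda_{n-1}(\eps)$. If $p$ and $q$ are conjugate with multiplicity $k$ along some geodesic, then $\Lambda_{k/2}(\eps)\lesssim D_\eps(p,q)$, so the pair is anomalous for $\alpha\leq k/8$.
\item If the geodesic flow is periodic with period $T$, as on a Zoll manifold, then
\[
D_\eps(p,q)\approx\sum_{m=1}^N\mathcal V_{m,T}(\eps).
\]
If moreover $g$ is real analytic, then $V_{m,T}(r)\sim c_mr^{\theta_m}|\log r|^{b_m}$ with $\theta_m$ rational, and $D_\eps(p,q)\approx\eps^{-a}|\log\eps|^b$ for an integer $b\geq0$ and
\[
a=\max\Bigl(0,\ \max_{1\leq m\leq N}\bigl(n-\theta_m-2\alpha(m+1)\bigr)\Bigr).
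\]
\item Let $M$ be any closed surface and fix $q$. For almost every $p$ in the conjugate locus of $q$, with respect to length,
\[
\Lambda_{1/2}(\eps)\lesssim D_\eps(p,q)\lesssim|\log\eps|^2\Lambda_{1/2}(\eps),
\]
and $(p,q)$ is anomalous if and only if $\alpha\leq1/8$.
\end{enumerate}
\end{theorem}

In (iii) the conjugate locus consists of all points conjugate to $q$, along geodesics of any length. For antipodal points of the round sphere, $V_{1,2\pi}(r)$ has order $r$, so the upper bound in (i) is attained for all $n$ and $\alpha$. At a conjugate pair of degree $k<\infty$ on a Zoll surface, the normal forms of \cite{CGT} show that $V_{1,2\pi}(r)$ has order $r^{1+1/(k+1)}$. The term $m=1$ is then $\Lambda_{k/(k+1)}$, which reproduces the exponents of \cite[Theorem 1.1]{CGT}. At the endpoint $4\alpha=k/(k+1)$, listed there among the bounded cases, we find a logarithmic divergence.

Our main result is that geodesics can focus strongly enough to create an anomaly without ever forming a conjugate point.

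\begin{theorem}\label{thm:main}
Let $n\geq3$ and $0<\theta<(n-2)/4$. There are a smooth closed Riemannian $n$-manifold \emph{without conjugate points} and points $p\neq q$ on it such that, whenever $4\alpha<\theta$,
\[
D_\eps(p,q)\geq\eps^{4\alpha-\theta}\qquad\text{for all small }\eps.
\]
\end{theorem}

For $n\geq5$ one can take $\theta>1/2$, and the anomaly is then stronger than that of a typical conjugate point on a surface. For $n\geq19$ one pair is anomalous for every $\alpha\in\left]0,1\right[$. In these examples the kernel of $\A$ is unbounded near $(p,q)$, whatever $\alpha$ is. So the absence of conjugate points does not make the generator pseudodifferential. In the other direction we have the following rigidity statement.

\begin{corollary}\label{cor:rigidity}
Let $\alpha\leq1/8$ and assume that $\pi_1(M)$ is infinite. A metric on $M$ without anomalous pairs has no conjugate points. The $C^2$ interior of the set of such metrics is the set of Anosov metrics. A metric on a torus has no anomalous pair if and only if it is flat.
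\end{corollary}

Our estimates give orders of magnitude and do not identify the constants. We do not claim that the range of $\theta$ in Theorem \ref{thm:main} is optimal, and we do not know whether a surface without conjugate points can have an anomalous pair.

\subsection*{Strategy of proof}
For Theorem \ref{thm:formula} we expand the Green operator according to the number of long jumps. All terms are positive, and only finitely many are unbounded. Positivity then takes the place of the calculus of Fourier integral operators, and Theorem \ref{thm:conjugate} reduces to volume estimates.

For Theorem \ref{thm:main} we place a small lens at the centre of a point symmetry $\sigma$ of a hyperbolic manifold. Every geodesic from $p$ to the centre continues to $\sigma(p)$, and there are exponentially many of them. If the lens is just strong enough to make a diverging beam converge, without forming a focus, then each of them carries an abnormally large density. The difficulty is that a geodesic crossing such a critical lens twice has conjugate points, and on a closed manifold most geodesics come back. We therefore make the lens critical only along a cone of geodesics, which spiral towards a totally geodesic hypersurface. We also flatten the metric near this hypersurface, so that nearly critical geodesics come back very late.

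\subsection*{Related works}
The leading term of $\overline u_{q,\eps}$ is computed in \cite{CGLT,CGT} for the geometries listed above, and is not our subject. The case of Zoll manifolds was raised in \cite{CGLT} and treated for surfaces in \cite{CGT}. Tully \cite{Tu} described the generator by Fourier integral operators when there are no singular conjugate pairs. As noted in \cite{CGT}, that analysis applies to jumps of bounded length, and Theorem \ref{thm:main} shows that the restriction matters. The separation of short and long jumps is a classical device \cite{Me}. The expression of the deviation as a Green potential carried by the target is also the starting point of \cite{CGLT,CGT}.

Caps of positive curvature in manifolds without conjugate points go back to Gulliver \cite{Gu}. Ballmann, Brin and Burns \cite{BBB} built a closed surface without conjugate points that has a geodesic whose stable and unstable Jacobi fields coincide. Eptaminitakis and Graham \cite{EG} obtained this behaviour along all radial geodesics of a noncompact, rotationally symmetric manifold. Our construction follows these in spirit. What it needs in addition is a positive-dimensional family of critical geodesics in a closed manifold.

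\subsection*{Organization of the article}
In \S\ref{sec:geometry} we construct the manifolds of Theorem \ref{thm:main}. In \S\ref{sec:generator} we describe the generator and its Green operator on any closed manifold. In \S\ref{sec:expected} we estimate the expected time and prove the results above. Appendix \ref{app:lattices} provides the hyperbolic manifolds used in \S\ref{sec:geometry}.

\section{Focusing without conjugate points}\label{sec:geometry}

Throughout, $c$ and $C$ denote positive constants, and $f\asymp f'$ means $cf'\leq f\leq Cf'$. Geodesics have unit speed. We write $\varphi_t$ for the geodesic flow and $\pi:SM\to M$ for the projection, and we equip $SM$ with the Liouville measure. This section proves the following geometric statement.

\begin{theorem}\label{thm:focusing}
Let $n\geq3$ and $0<\theta<(n-2)/4$. There are a closed $n$-manifold without conjugate points and points $p\neq q$ such that, for all small $r$, the set
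\[
\bigl\{(z,t)\in SM\times[0,|\log r|]\ :\ \pi(z)\in B(p,r),\ \pi(\varphi_tz)\in B(q,r)\bigr\}
\]
has measure at least $r^{2n-\theta}$.
\end{theorem}

We fix an integer $k\geq1$ and a number $\lambda$ such that
\begin{equation}\label{eq:parameters}
\frac1{4k}<\lambda<\frac1{2k},\qquad (n-2)\mu-2\lambda>4\theta,\qquad\text{where }\mu=4k\lambda-1.
\end{equation}
This holds if $k$ is large and $2k\lambda$ is close to $1$. We also fix the constant $L>0$ of Lemma~\ref{lem:lattice}.

\subsection{The index form in a warped product}
Along a geodesic $\gamma$, let $\mathcal R=R(\cdot,\dot\gamma)\dot\gamma$. For a normal vector field $Y$, with no boundary condition, put
\[
\Ind_{[a,b]}(Y)=\int_a^b\bigl(|Y'|^2-\langle\mathcal RY,Y\rangle\bigr)\,\dd t .
\]
There are no conjugate points if $\Ind_\RR(Y)\geq0$ for every $\gamma$ and every compactly supported $Y$. If a symmetric endomorphism $U$ solves $U'=U^2+\mathcal R$ on $[a,b]$, then expanding $|Y'+UY|^2$ gives
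\begin{equation}\label{eq:picone}
\Ind_{[a,b]}(Y)+\langle UY,Y\rangle(b)\geq\langle UY,Y\rangle(a).
\end{equation}
On a parallel subbundle where $\mathcal R$ is scalar, one may take $U=-j'/j$ for any positive solution $j$ of the Jacobi equation.

Choose a smooth even function $h$ with $h''>0$, equal to $\cosh\lambda y$ near $0$ and to $\cosh y$ for $|y|\geq L/2$. The metric
\[
g_h=\dd y^2+h(y)^2g_{\HH^{n-1}}
\]
is hyperbolic for $|y|\geq L/2$. Its sectional curvatures lie between $-h''/h$ and $-(1+h'^2)/h^2$, hence between two negative constants. So there is $\kappa\in\left]0,1/2\right[$ such that
\begin{equation}\label{eq:kappa}
\Ind_{[0,1]}(Y)\geq\kappa|Y(0)|^2
\end{equation}
along any geodesic whose curvature obeys these bounds.

A geodesic of $g_h$ not tangent to $\partial_y$ projects to a geodesic of $\HH^{n-1}$, with arclength $s$. If $\phi$ is its angle with $-\partial_y$, then
\[
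\dot y=-\cos\phi,\qquad \dot s=\frac{\sin\phi}h,\qquad E=1-h^2\sin^2\phi\ \text{ is constant}.
\]
The normal bundle is the sum of two parallel $\mathcal R$-invariant subbundles. The \emph{meridian} line lies in the plane of $\dot\gamma$ and $\partial_y$, and there $\mathcal R=-h''/h$. Its orthogonal complement is the \emph{lateral} subbundle, of rank $n-2$, with projector $\Pi$. There $\mathcal R$ is scalar, and the Jacobi equation has the solutions $he^{\pm s}$, which come from Killing fields of $\HH^{n-1}$. Define
\begin{equation}\label{eq:B}
b=-\frac{\dd}{\dd t}\log(he^{-s})=\frac{h'}h\cos\phi+\frac{\sin\phi}h,\qquad B=b\,\Pi+\kappa(1-\Pi).
\end{equation}
Let $\phi_0\in\left]0,\pi/2\right[$ satisfy $\sin\phi_0=1/\cosh L$. At height $y=L$ we have $b=\cos(\phi-\phi_0)$, and $E$ has a simple zero at $\phi=\phi_0$.

Consider geodesics with $|y(0)-L|\leq L/4$, $\dot y(0)<0$, $s(0)=0$ and $|E|$ small. They reach the height $L/2$ in bounded time. Let $t'\geq1$ be a bound for this time.

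\begin{lemma}\label{lem:neck}
Such a geodesic has the following properties.
\begin{enumerate}
\item If $E=0$, then $y$ decreases to $0$, and we put $t_1=\infty$. Otherwise $|y|$ decreases until a time
\[
t_1=\frac1{2\lambda}\log\frac1{|E|}+\mathcal O(1),
\]
about which it is symmetric, and $y(t_1)=0$ if $E>0$. In both cases $s=t+\mathcal O(1)$ up to time $t_1$.
\item For every compactly supported normal field $Y$,
\[
\Ind_{[0,t_1-t']}(Y)\geq\bigl\langle(B-C|E|^{1/\lambda})Y,Y\bigr\rangle(0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h^2\dot y^2=h^2-1+E$, so the region where $h=\cosh\lambda y$ is reached in bounded time. There $w=\sinh\lambda y$ satisfies $\dot w^2=\lambda^2(w^2+E)$. Hence $w$ equals $\sqrt E\sinh\lambda(t_1-t)$, $\sqrt{-E}\cosh\lambda(t_1-t)$ or $ce^{-\lambda t}$, according as $E>0$, $E<0$ or $E=0$. Since $1-\dot s=\mathcal O(w^2+|E|)$, this gives (i).

The index form splits into a meridian and a lateral part. For the first use \eqref{eq:kappa}. For the second, if $E=0$, use \eqref{eq:picone} with $j=he^{-s}$. If $E\neq0$, take $j=h\cosh(s-s_2)$ with $s_2=s(t_1-t')-1$. At time $t_1-t'$ we have $j'/j=\dot s\tanh1+\mathcal O(|E|)>0$, so the boundary term at that end can be dropped. At time $0$,
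\[
-\frac{j'}j=\frac{h'}h\cos\phi+\dot s\tanh s_2\geq b-2e^{-2s_2}\geq b-C|E|^{1/\lambda}.\qedhere
\]
\end{proof}

\subsection{Thin lenses}
For a unit vector $v\in\RR^n$, let $\phi$ be its angle with $e_n$ and let $\Pi$ be the projector onto $\{v,e_n\}^\perp$. A \emph{profile} is a smooth function $F$ on $[0,\pi]$ that vanishes near the endpoints and satisfies $F(\pi-\phi)=F(\phi)$. A \emph{lens} is a smooth compactly supported symmetric $2$-tensor $a$ on $\RR^n$, invariant under $O(n-1)\times O(1)$, such that $a_x(x,\cdot)=\varrho(|x|)\langle x,\cdot\rangle$ for some function $\varrho$. Its \emph{power} along the line $\zeta+\RR v$, where $\zeta\in v^\perp$, is the symmetric form on $v^\perp$ given by
\[
P_a(v,\zeta)=-\frac12\nabla^2_\zeta\int_\RR a_{\zeta+tv}(v,v)\,\dd t .
\]
It is even in $\zeta$. The linearization of $\mathcal R$ at the Euclidean metric, in the direction $a$, is
\[
\tfrac12\bigl(\partial_i\partial_va_{jv}+\partial_j\partial_va_{iv}-\partial_v^2a_{ij}-\partial_i\partial_ja_{vv}\bigr),
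\]
and its integral along the line is $P_a(v,\zeta)$.

\begin{lemma}\label{lem:lens}
For every profile $F$ there is a lens $a_F$ with $P_{a_F}(v,0)=F(\phi)\Pi$. If $F\geq0$, there is also a lens $a$ such that
\begin{equation}\label{eq:lens}
P_a(v,0)=\kappa+F(\phi)\Pi,\qquad P_a(v,\zeta)\leq\kappa+F(\phi)\Pi-c\min(1,|\zeta|^2).
\end{equation}
\end{lemma}

\begin{proof}
View $F\Pi$ as a $2$-tensor on the sphere and let $\varpi(x)=x/|x|$. Put
\[
a_F=-\chi(|x|)\,|x|^2\,\varpi^*(F\Pi),\qquad\chi\in\mathscr C_c^\infty(\left]1,2\right[),\quad\int\chi(t)t^{-2}\,\dd t=\tfrac12 .
\]
For $1\leq|t|\leq2$ and small $\zeta$, the velocity of $\varpi(\zeta+tv)$ is $\pm\zeta/t^2+\mathcal O(|\zeta|^2)$. So the integral of $a_F(v,v)$ along the line is $-F(\phi)|\Pi\zeta|^2+\mathcal O(|\zeta|^3)$, which proves the first claim.

Assume $F\geq0$. Since $P_{a_F}$ is even in $\zeta$ and vanishes for $|\zeta|\geq2$,
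\[
P_{a_F}(v,\zeta)\leq F\Pi+C|\zeta|^2\one_{|\zeta|\leq2}.
\]
We reduce the error by averaging over many scales. The lens $a^1_x=j^{-1}\sum_{i=1}^j2^i(a_F)_{2^{-i}x}$ has power $j^{-1}\sum_iP_{a_F}(v,2^{-i}\zeta)$. This equals $F\Pi$ at $\zeta=0$, and is at most $F\Pi+Cj^{-1}\min(1,|\zeta|^2)$ in general.

Next let $\varrho_0\in\mathscr C_c^\infty(\RR^n)$ be real and radial with nonzero integral, and put $a^0=(\varrho_0*\varrho_0)g_{\mathrm{eucl}}$. By the Fourier slice formula,
\[
P_{a^0}(v,\zeta)=c_n\int_{v^\perp}\xi\otimes\xi\ \widehat{\varrho}_0(\xi)^2\cos\langle\xi,\zeta\rangle\,\dd\xi,\qquad c_n>0.
\]
Normalize $\varrho_0$ so that $P_{a^0}(v,0)=\kappa$. The form $\kappa-P_{a^0}(v,\zeta)$ is positive definite for $\zeta\neq0$, is at least $c|\zeta|^2$ near $0$, and tends to $\kappa$ at infinity. Thus $a=a^0+a^1$ satisfies \eqref{eq:lens} for large $j$.
\end{proof}

\subsection{A critical lens between two hyperplanes}
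Fix $o\in\HH^n$ and normal coordinates $x$ centred at $o$. Let $\sigma(x)=-x$, and let $H_\pm$ be the hyperplanes orthogonal to the $e_n$-axis at $\pm Le_n$. Take Fermi coordinates around $H_\pm$, oriented so that $o$ has height $y_\pm=L$, and replace $\cosh$ by $h$ around both hyperplanes. The resulting metric $g_0$ is negatively curved, invariant under $O(n-1)\times O(1)$, and hyperbolic near $o$.

Write $\psi=\phi-\phi_0$ and fix a small $\psi_0<\min(\phi_0,\pi/2-\phi_0)$. Choose a profile $F\geq0$, whose restriction to $[0,\pi/2]$ is supported in $\{|\psi|<\psi_0\}$, such that
\begin{equation}\label{eq:profile}
F\leq2\cos\psi-\kappa-\psi^{2k}\quad\text{for }|\psi|\leq\psi_0,\qquad\text{with equality near }\psi=0.
\end{equation}
Let $a$ be the lens in \eqref{eq:lens}. For $0\leq i<2k$ let $F_i$ be a profile equal to $\psi^i$ near $\psi=0$. For small $\beta\in\RR^{2k}$ and $\eta>0$, define
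\[
a^\beta=a+\sum_i\beta_ia_{F_i},\qquad g=g_0+\eta\,a^\beta_{x/\eta}.
\]
Let $R$ be such that all the $a^\beta$ are supported in $\{|x|<R\}$. We call $\{|x|\leq R\eta\}$ the \emph{lens region}. The metric $g$ has the same symmetries as $g_0$. By the definition of a lens, the lines through $o$ are still geodesics.

After the dilation $x\mapsto x/\eta$, the metric on any fixed ball becomes $g_{\mathrm{eucl}}+\eta a^\beta+\mathcal O(\eta^2)$, smoothly in $(\eta,\beta)$. So for small $\eta$, a geodesic $\gamma$ that meets the lens region has a unique point closest to $o$. We call $\gamma$ a \emph{pass}, and we normalize it by
\[
\gamma(0)=\eta\zeta,\qquad\dot\gamma(0)\in\RR_+v,\qquad|v|=1,\quad\zeta\perp v,\quad|\zeta|\leq R.
\]
Put $t_0=3R\eta$. For $|t|\geq t_0$ the pass is outside the lens region and moves away from it. The vectors $\dot\gamma(\pm t_0)$ depend smoothly on $(\eta,\beta,v,\zeta)$ up to $\eta=0$, where they equal $v\in T_o\HH^n$.

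Let $B_\pm$ be symmetric forms on $\dot\gamma(\pm t_0)^\perp$, in a fixed bounded set. Solve the Riccati equation from $t_0$ to $0$ with final value $B_+$. Do the same along the reversed geodesic with $B_-$. Let $\mathcal D(B_+,B_-)$ be the sum of the two values at time $0$, viewed as a form on $\dot\gamma(0)^\perp\simeq\RR^n/\RR v\simeq v^\perp$. By \eqref{eq:picone},
\begin{equation}\label{eq:across}
\Ind_{[-t_0,t_0]}(Y)+\langle B_+Y,Y\rangle(t_0)+\langle B_-Y,Y\rangle(-t_0)\geq\langle\mathcal D(B_+,B_-)Y,Y\rangle(0).
\end{equation}
In the time variable $t/\eta$ the Riccati equation reads $U'=\eta U^2+\eta\mathcal R$. The term $\eta\mathcal R$ extends smoothly to $\eta=0$, where it is the linearized curvature of $a^\beta$. Therefore $\mathcal D$ is well defined and smooth in all its arguments up to $\eta=0$, and
\begin{equation}\label{eq:thin}
\mathcal D(B_+,B_-)\big|_{\eta=0}=B_++B_--P_{a^\beta}(v,\zeta).
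\end{equation}

If $\psi$ is small, then the two halves of the pass, started at times $\pm t_0$, are geodesics of the warped products around $H_\pm$ to which Lemma \ref{lem:neck} applies. Let $E_\pm$ and $t_1^\pm$ be their parameters, and put $t_\pm=t_0+t_1^\pm-t'$.

\begin{proposition}\label{prop:critical}
One can choose $\delta>0$, $\ell>t'+1$ and $(\eta,\beta)$ so that the following holds for every pass $\gamma$ and every compactly supported normal field $Y$.
\begin{enumerate}
\item If $|\psi|+|\zeta|<\delta$, then $\Ind_{[-t_-,t_+]}(Y)\geq0$.
\item If neither $\gamma$ nor its reverse satisfies $|\psi|+|\zeta|<\delta$, then $\Ind_{[-\ell,\ell]}(Y)\geq0$.
\item If $\zeta=0$ and $|\psi|<\delta$, let $j$ be the solution of the lateral Jacobi equation that equals $he^{-s}$ on $[t_0,t_+]$. Then $j(0)\asymp1$ and $j'(0)=\mathcal O(\psi^{2k})$.
\end{enumerate}
\end{proposition}

\begin{proof}
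\emph{First step: tuning the lens.} For small $\psi$ and $\zeta$, let $B_\pm$ be the forms \eqref{eq:B} of the two halves, and write $\mathcal D_{\eta,\beta}(v,\zeta)=\mathcal D(B_+,B_-)$. By \eqref{eq:thin}, \eqref{eq:lens} and \eqref{eq:profile},
\begin{equation}\label{eq:D0}
\mathcal D_{0,0}=2\cos\psi\,\Pi+2\kappa(1-\Pi)-P_a\geq\psi^{2k}\Pi+\kappa(1-\Pi)+c|\zeta|^2 .
\end{equation}
The pass with data $(v,-\zeta)$ is $t\mapsto\sigma\gamma(-t)$, so $\mathcal D_{\eta,\beta}$ is even in $\zeta$. At $\zeta=0$ it is invariant under the stabilizer $O(n-2)$ of $v$ in $O(n-1)$. Hence it is block diagonal there, and its lateral block is a scalar $f_{\eta,\beta}(\psi)$. Near $\psi=0$ we have
\[
f_{0,\beta}(\psi)=\psi^{2k}-\sum_{i<2k}\beta_i\psi^i .
\]
By the implicit function theorem there is $\beta(\eta)\to0$ such that $f_{\eta,\beta(\eta)}$ vanishes to order $2k$ at $\psi=0$. We take $\beta=\beta(\eta)$ from now on.

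At $\zeta=0$ the lateral block of each Riccati solution equals $-j'(0)/j(0)$. Thus $-2j'(0)/j(0)$ is a constant multiple of $f_{\eta,\beta}(\psi)$. Since the Riccati solution is bounded on $[0,t_0]$, we also have $j(0)\asymp1$. This proves (iii).

The difference $\mathcal D_{\eta,\beta}-\mathcal D_{0,0}$ tends to $0$ in $\mathscr C^\infty$ as $\eta\to0$. It is even in $\zeta$, and at $\zeta=0$ it is block diagonal with a lateral block vanishing to order $2k$. By Taylor's formula it is $o(1)$ times the right-hand side of \eqref{eq:D0}, in the sense of forms. Hence
\begin{equation}\label{eq:slack}
\mathcal D_{\eta,\beta}\geq c\,(\psi^{2k}+|\zeta|^2),
\end{equation}
with $c$ and the neighbourhood of $\psi=\zeta=0$ independent of small $\eta$.

\emph{Second step: nearly critical passes.} The functions $E_\pm$ are smooth. They vanish at $\psi=\zeta=0$, because lines through $o$ are geodesics. So $|E_\pm|\leq C(|\psi|+|\zeta|)$, uniformly in $\eta$. By Lemma \ref{lem:neck}(ii) and \eqref{eq:across}, the index form on $[-t_-,t_+]$ is bounded below by the value at $Y(0)$ of
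\[
\mathcal D\bigl(B_+-C|E_+|^{1/\lambda},\,B_--C|E_-|^{1/\lambda}\bigr)\geq c\,(\psi^{2k}+|\zeta|^2)-C(|\psi|+|\zeta|)^{1/\lambda}.
\]
Here we used \eqref{eq:slack} and the smoothness of $\mathcal D$. Since $1/\lambda>2k$, the right-hand side is nonnegative for $|\psi|+|\zeta|<\delta$, with $\delta$ independent of $\eta$. This proves (i).

\emph{Third step: the other passes.} Now let $B_+$ be the form obtained by minimizing $\Ind_{[t_0,\ell]}(Y)$ with $Y(t_0)$ prescribed, and define $B_-$ likewise. The curvature is negative on these intervals, so $B_\pm$ are bounded and continuous in $(\eta,v,\zeta)$.

At $\eta=0$ these forms belong to the rays of $g_0$ from $o$ in the directions $\pm v$. They commute with $\Pi$, and $B_\pm\geq\kappa$ by \eqref{eq:kappa}. We claim that for $|\psi|\leq\psi_0$ their lateral blocks are at least $\cos\psi-C/\ell$. Indeed, the hypersurface $\{x_n=0\}$ is totally geodesic in the Hadamard manifold $(\HH^n,g_0)$. The forward ray therefore stays in $\{x_n>0\}$, where $g_0$ is the warped product around $H_+$. On each unit interval the index form is comparable to the squared $H^1$ norm. Cutting off a lateral field $Y$ on a unit interval of least energy gives a field $\widetilde Y$ with
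\[
\widetilde Y(0)=Y(0),\qquad\widetilde Y(\ell)=0,\qquad\Ind_{[0,\ell]}(\widetilde Y)\leq(1+C/\ell)\Ind_{[0,\ell]}(Y).
\]
By \eqref{eq:picone} with $j=he^{-s}$, we have $\Ind_{[0,\ell]}(\widetilde Y)\geq\cos\psi\,|Y(0)|^2$. The backward ray is symmetric, and the claim follows.

Thus, at $\eta=0$ and for $|\psi|\leq\psi_0$,
\[
\mathcal D(B_+,B_-)\geq(\psi^{2k}-C/\ell)\,\Pi+\kappa(1-\Pi)+c\min(1,|\zeta|^2).
\]
The reversed passes satisfy the same bound. In all remaining directions $F=0$, so $\mathcal D(B_+,B_-)\geq\kappa$. For large $\ell$ the form is therefore positive definite on the compact set of passes in (ii). We fix such an $\ell$, and then $\eta$ so small that positivity persists. Now (ii) follows from \eqref{eq:across}.
\end{proof}

\subsection{The closed manifold}
Take a lattice $\Gamma$ as in Lemma \ref{lem:lattice}, with $\rho$ large. Replace $\cosh$ by $h$ around all $\Gamma$-translates of $H_\pm$, and insert the lens at all $\Gamma$-translates of $o$. This gives a metric on $\HH^n$ that is invariant under $\Gamma$ and $\sigma$, hence a metric on $M=\Gamma\backslash\HH^n$.

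For large $\rho$ it agrees with the metric of the previous subsection on $B(o,2\ell+2)$. On $\{|y_\pm|\leq3L/2\}$ it is the warped product $g_h$, except in lens regions, and these lie in $\{|y_\pm|>L/2\}$. Outside the lens regions its curvature is negative.

\begin{proposition}\label{prop:noconj}
The manifold $M$ has no conjugate points.
\end{proposition}

\begin{proof}
Consider a geodesic in the universal cover and the times of its passes through lens regions. Consecutive passes are at least $2\ell$ apart. Cut $\RR$ at the midpoints between consecutive passes. It suffices to show that the index form is nonnegative on each piece. This is clear if there is no pass. Otherwise the piece contains exactly one pass, which we place at time $0$. By negativity of the curvature elsewhere, we may replace the piece by any subinterval containing $[-t_0,t_0]$.

The piece contains $[-\ell,\ell]$, which settles the passes of Proposition \ref{prop:critical}(ii). Suppose instead that $|\psi|+|\zeta|<\delta$, after reversing time if needed. The geodesic meets no lens region during $[t_0,t_0+t']$, because $\ell>t'+1$. By Lemma \ref{lem:neck}(i) it then stays in $\{|y_+|\leq L/2\}$ at least until time $t_0+2t_1^+-t'$. So the piece extends at least to half this time, which exceeds $t_+$. In the same way it extends to $-t_-$. Proposition \ref{prop:critical}(i) applies.
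\end{proof}

\subsection{Counting the focusing geodesics}

\begin{proof}[Proof of Theorem \ref{thm:focusing}]
Let $o_+$ be the point of $H_+$ closest to $o$. Let $q$ and $p$ be the images in $M$ of $o_+$ and $\sigma o_+$. They are distinct by Lemma \ref{lem:lattice}(iii). The stabilizer of $H_+\simeq\HH^{n-1}$ in $\Gamma$ acts cocompactly on it. So for some $C_0$ and all large $T$, there are at least $ce^{(n-2)T}$ lifts $x\in H_+$ of $q$ whose distance to $o_+$ in $H_+$ lies in $[T,T+C_0]$.

Fix such an $x$. A pass with $\zeta=0$ stays in the plane spanned by $v$ and $e_n$. If $E_+>0$ is small, it hits $H_+$ at a distance $\frac1{2\lambda}\log(1/E_+)+\mathcal O(1)$ from $o_+$, by Lemma \ref{lem:neck}. By continuity there is such a pass $\gamma$ with
\[
\gamma(T_x)=x,\qquad T_x=T+\mathcal O(1),\qquad|\psi|\asymp E_+\asymp e^{-2\lambda T}.
\]
By symmetry $\gamma(-T_x)=\sigma x$.

The Jacobi equation along $\gamma$ splits into scalar lateral and meridian equations, with coefficients even in $t$. The lateral solutions are combinations of $he^{\pm s}$ on $[t_0,T_x]$. The meridian curvature equals $-\lambda^2$ except during a bounded time. Hence, for $0\leq t\leq t''\leq T_x$, the propagator of the Jacobi equation from $t$ to $t''$ has norm at most $Ce^{t''-t}$, and its meridian block has norm at most $Ce^{\lambda(t''-t)}$.

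Let $j_0$ and $j_1$ be the lateral solutions with initial data $(1,0)$ and $(0,1)$. They are even and odd respectively, and $|j_1(T_x)|\leq Ce^T$. With $j$ as in Proposition \ref{prop:critical}(iii), we have $j(0)j_0=j-j'(0)j_1$. Therefore
\[
|j_0(T_x)|\leq Ce^{-T}+Ce^{-4k\lambda T}e^T\leq Ce^{-\mu T}.
\]
This decay is the effect of the lens.

Put $r=e^{-4T}$. Parametrize geodesics close to $\gamma$ by their position and velocity $(Y,Y')\in\dot\gamma(0)^\perp\times\dot\gamma(0)^\perp$ as they cross $\exp_o(\dot\gamma(0)^\perp)$ at time $0$. Consider the box
\[
|\Pi Y|\leq re^{\mu T},\qquad|\Pi Y'|\leq re^{-T},\qquad|(1-\Pi)Y|+|(1-\Pi)Y'|\leq re^{-\lambda T}.
\]
The Jacobi field with such initial data has size $\mathcal O(r)$ at times $\pm T_x$.

The initial data have size $\epsilon_0=\mathcal O(e^{-3T})$. In normal coordinates moving along $\gamma$, the deviation of the corresponding geodesic solves the Jacobi system up to a quadratic error, with uniform constants because $M$ is compact. By Duhamel's formula and a continuity argument, the deviation at time $t\in[0,T_x]$ is $\mathcal O(e^t\epsilon_0)$. At time $T_x$ it differs from the Jacobi field by at most
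\[
Ce^{T}\epsilon_0^2+C\int_0^{T_x}e^{T_x-t}(e^t\epsilon_0)^2\,\dd t\leq Ce^{2T}\epsilon_0^2\leq Cr.
\]
The same holds at time $-T_x$.

So each geodesic in the box, restricted to $[-\tau_-,\tau_+]$ with $|\tau_\pm-T_x|\leq r$, runs from $B(\sigma x,Cr)$ to $B(x,Cr)$. The measure on $SM\times\RR_+$ is comparable to $\dd Y\,\dd Y'\,\dd\tau_-\,\dd\tau_+$. These segments thus form a set of measure at least
\[
c\,r^{2n}\,e^{(n-2)(\mu-1)T-2\lambda T}.
\]
Their midpoints are close to $o$, so by Lemma \ref{lem:lattice}(i) distinct segments remain distinct in $M$, also for different $x$. Summing over $x$ gives the measure $c\,r^{2n}e^{((n-2)\mu-2\lambda)T}$. All the lengths are $2T+\mathcal O(1)<|\log(Cr)|$. By \eqref{eq:parameters}, this proves the theorem with $Cr$ in place of $r$.
\end{proof}

\section{The Lévy generator on a closed manifold}\label{sec:generator}

From now on $(M,g)$ is an arbitrary closed connected manifold of dimension $n\geq2$.

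\subsection{Short and long jumps}
Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ near $0$ and supported below half the injectivity radius. Define
\[
\K f(x)=c_{n,\alpha}\int_{T_xM}\bigl(1-\chi(|v|)\bigr)f(\exp_xv)\frac{\dd v}{|v|^{n+2\alpha}},\qquad\omega=\K\one,\qquad\mathrm P=\K-\A .
\]
The function $\omega$ is a positive constant. The operators $\K$, $\J$ and $\J_T$ are positive and preserve $\mathscr C(M)$. They are symmetric, because the Liouville measure is invariant under the flow and under $v\mapsto-v$. Since they send $\one$ to a constant, they are bounded on every $L^s(M)$.

\begin{proposition}\label{prop:short}
For $\beta\geq0$ the operator $\beta+\mathrm P$ is invertible on $\mathscr C^\infty(M)$. Its inverse $\Sm_\beta$ has a symmetric nonnegative kernel, smooth off the diagonal, and $\Sm_\beta\one=(\beta+\omega)^{-1}$. The kernel of $\Sm=\Sm_0$ satisfies
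\begin{equation}\label{eq:S}
\Sm(x,y)\asymp d(x,y)^{2\alpha-n}.
\end{equation}
For $f\in\mathscr C(M)$, the function $\Sm_\beta f$ lies in the domain of the generator, and
\begin{equation}\label{eq:domain}
(\beta-\A)\Sm_\beta f=f-\K\Sm_\beta f .
\end{equation}
\end{proposition}

\begin{proof}
The operator $\mathrm P$ involves only short jumps. In normal coordinates centred at $x$, its symbol at $x$ is
\[
\omega+c_{n,\alpha}\int\chi(|v|)\bigl(1-\cos\langle v,\xi\rangle\bigr)\frac{\dd v}{|v|^{n+2\alpha}}=|\xi|^{2\alpha}+\mathcal O(|\xi|^{-\infty}).
\]
So $\mathrm P$ is an elliptic pseudodifferential operator with principal symbol $|\xi|^{2\alpha}$, as in \cite{CGLT}. It is symmetric and $\mathrm P\geq\omega$ on $L^2$. Hence $\Sm_\beta$ exists and is pseudodifferential, with symbol $|\xi|^{-2\alpha}$ modulo terms of lower order. Its kernel is smooth off the diagonal and equivalent to a positive multiple of $d(x,y)^{2\alpha-n}$ at the diagonal \cite[\S7.2]{Ta}.

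At a minimum of $f$ we have $\mathrm Pf\leq\omega f$, which shows that $\Sm_\beta$ is a positive operator. The identity $\Sm_0=\Sm_1+\Sm_1\Sm_0$ then gives $\Sm_0\geq\Sm_1^j$ for all $j\geq1$. Since $M$ is connected, the kernel of $\Sm_1^j$ is bounded below for large $j$. This proves \eqref{eq:S}. Finally, \eqref{eq:domain} holds for smooth $f$, and it extends by uniform approximation because the generator is closed.
\end{proof}

It follows from \eqref{eq:domain} that for $\beta>0$ the resolvent of the process is
\begin{equation}\label{eq:resolvent}
(\beta-\A)^{-1}=\sum_{m\geq0}(\Sm_\beta\K)^m\Sm_\beta .
\end{equation}
The series converges since $\Sm_\beta\K\one=\omega/(\beta+\omega)<1$. In particular the process is reversible with respect to the volume, and its resolvent measures are absolutely continuous.

\subsection{The Green operator}
Let $\T=\Sm\K$, and write $\overline f$ for the mean of $f$. For $f\in\mathscr C(M)$ and a probability measure $\mm$, put
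\[
\G f=\sum_{m\geq0}\T^m\Sm(f-\overline f),\qquad
\G\mm=\sum_{m\geq0}\Bigl(\T^m\Sm\mm-\frac1{\omega|M|}\Bigr).
\]

\begin{proposition}\label{prop:green}
The function $\G f$ has mean zero, lies in the domain of the generator, and satisfies $-\A\G f=f-\overline f$. The terms of $\G\mm$ with $m>N$ are continuous and bounded by $Ce^{-cm}$, uniformly in $\mm$. Moreover $\int\G f\,\dd\mm=\int f\,\G\mm$.
\end{proposition}

\begin{proof}
The operator $\T$ is Markov and preserves the volume. By \eqref{eq:S}, $\T f\geq c\overline f$ for $f\geq0$. So Doeblin's argument gives $\|\T^mf-\overline f\|_\infty\leq Ce^{-cm}\|f\|_\infty$. The first series thus converges uniformly, and $\G f=\Sm(f-\overline f+\K\G f)$. Now apply \eqref{eq:domain}.

By \eqref{eq:S} and Young's inequality, $\Sm$ maps $L^s$ to $L^{s'}$ when $1/s-1/s'<2\alpha/n$, and measures behave like $L^1$ in this respect. Since $2\alpha(N+1)>n$, the function $\T^N\Sm\mm$ is essentially bounded, uniformly in $\mm$. Its mean is $(\omega|M|)^{-1}$, and $\T$ maps $L^\infty$ to $\mathscr C(M)$. This proves the second claim. The last one follows from the symmetry of $\T^m\Sm$.
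\end{proof}

\section{Expected time for random searches}\label{sec:expected}

Fix $q\in M$ and $0<\eps<1/2$. We write $B=B(q,\eps)$ and $u=u_{q,\eps}$, and we let $\tau$ be the hitting time of $B$.

\subsection{The deviation as a potential}
Let $\mm_\eps$ be the law of $X_\tau$ when $X_0$ is uniformly distributed.

\begin{proposition}\label{prop:potential}
The function $u$ is bounded, and $\mm_\eps$ is a probability measure on $\overline B$. We have $\Sm\mm_\eps\asymp\Phi_\eps$ uniformly in $q$ and $\eps$, and
\[
D_\eps(p,q)=|M|\,\G\mm_\eps(p)\qquad\text{for every }p\notin\overline B .
\]
\end{proposition}

\begin{proof}
For $f\in\mathscr C(M)$, Dynkin's formula gives
\[
\mathbf E_x\bigl[\G f(X_{\tau\wedge t})\bigr]-\G f(x)=\overline f\,\mathbf E_x[\tau\wedge t]-\mathbf E_x\int_0^{\tau\wedge t}f(X_s)\,\dd s .
\]
Taking $f$ supported in $B$ with $\overline f>0$ shows that $u$ is bounded. For general $f$, let $t\to\infty$ and integrate in $x$. By reversibility, the integral of the last expectation is $\int fu$. Hence $|M|\int\G f\,\dd\mm_\eps=\int f\,(\overline u-u)$, that is,
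\begin{equation}\label{eq:ae}
\overline u-u=|M|\,\G\mm_\eps\quad\text{almost everywhere.}
\end{equation}

Average \eqref{eq:ae} over $B$, where $u=0$. By symmetry, the average of $\T^m\Sm\mm_\eps$ over $B$ is
\[
|B|^{-1}\int\T^m\Sm\one_B\,\dd\mm_\eps\leq|B|^{-1}\|\Sm\one_B\|_\infty\leq C\eps^{2\alpha-n}.
\]
With Proposition \ref{prop:green} this gives $\overline u\leq C\eps^{2\alpha-n}$. Since $u\geq0$ and all the terms $\T^m\Sm\mm_\eps$ are nonnegative, \eqref{eq:ae} now gives $\Sm\mm_\eps\leq C\eps^{2\alpha-n}$ almost everywhere. By lower semicontinuity this holds everywhere. The upper bound $\Sm\mm_\eps\leq C\Phi_\eps$ outside $B(q,2\eps)$, and the lower bound on all of $M$, follow from \eqref{eq:S} because $\mm_\eps$ is a probability measure on $\overline B$.

In particular $\G\mm_\eps$ is bounded, and continuous outside $\overline B$. For $p\notin\overline B$ the Markov property gives
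\[
|\mathbf E_pu(X_t)-u(p)|\leq t+\|u\|_\infty\mathbf P_p(\tau\leq t)\longrightarrow0\qquad\text{as }t\to0 .
\]
Apply $\beta(\beta-\A)^{-1}$ to \eqref{eq:ae} at $p$, which is legitimate by absolute continuity, and let $\beta\to\infty$. This gives the identity at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Propositions \ref{prop:green} and \ref{prop:potential}, $D_\eps(p,q)\approx\sum_{m\leq N}\T^m\Phi_\eps(p)$. Clearly $\T\leq C\,\I\J$. Conversely, $\J$ is at most $C\K$ plus an operator with kernel $\mathcal O(d^{1-n})$, so $\I\J\leq C(\T+\I)$. The usual convolution bounds give
\[
\I^2\leq C\I,\qquad\I\T\leq C\T,\qquad\I\Phi_\eps\leq C\Phi_\eps .
\]
Thus, in the expansion of $(\T+\I)^m\Phi_\eps$, each factor $\I$ is absorbed by its right neighbour. This proves $D_\eps\approx W_\eps$.

If $W_0(p,q)=\infty$, then $W_\eps(p,q)\to\infty$ by monotone convergence. Suppose $W_0(p,q)<\infty$. Away from $q$ we have $\Sm\mm_\eps\to\Sm(\cdot,q)$ and $\Sm\mm_\eps\leq C\Phi_0$. Since $\T^m\Phi_0(p)$ is finite for every $m$, each term of $\G\mm_\eps(p)$ converges by dominated convergence. By Proposition \ref{prop:green}, $D_\eps(p,q)\to|M|\,\G\delta_q(p)$, which is finite.
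\end{proof}

\subsection{Decomposition into scales}
Let $\overline r=\operatorname{diam}M+2$, and put
\[
\Q_rf(x)=r^{-n}\int_{B(x,r)}f,\qquad f_r=r^{-n}\one_{B(q,r)} .
\]
Then $\I\asymp\int_0^{\overline r}r^{2\alpha}\Q_r\,\dd r/r$ and $\Phi_\eps\asymp\int_\eps^{\overline r}r^{2\alpha}f_r\,\dd r/r$. So for $m\geq1$,
\begin{equation}\label{eq:scales}
(\I\J)^m\Phi_\eps\asymp\int_{\substack{0<r_0,\dots,r_m<\overline r\\ r_m>\eps}}\Psi_{\mathbf r}\prod_{i=0}^mr_i^{2\alpha}\frac{\dd r_i}{r_i},\qquad
\Psi_{\mathbf r}=\Q_{r_0}\J\cdots\Q_{r_{m-1}}\J f_{r_m}.
\end{equation}
Write $r=\max_ir_i$. Integrating first in the smaller variables, we see that a bound $\Psi_{\mathbf r}\leq\Theta(r)$ implies
\begin{equation}\label{eq:maxscale}
(\I\J)^m\Phi_\eps\leq C\int_\eps^{\overline r}r^{2\alpha(m+1)}\,\Theta(r)\,\frac{\dd r}r .
\end{equation}
The same implication holds after integration against a measure.

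For $f\geq0$, let $\|f\|_*$ be the supremum of the integrals of $f$ over geodesic segments of unit length. Then $\|\J f\|_\infty\leq C\|f\|_*$. A unit segment spends a time $\mathcal O(\rho)$ in a ball of radius $\rho$. Hence $\|\Q_\rho f\|_*\leq C\rho^{1-n}\|f\|_1$ and $\|f_\rho\|_*\leq C\rho^{1-n}$. All our operators are bounded on $L^1$ and $L^\infty$, so we may write
\begin{equation}\label{eq:xray}
\Psi_{\mathbf r}=\Q_{r_0}\J f\qquad\text{with}\qquad\|f\|_1\leq C,\quad\|f\|_*\leq C\Bigl(\max_{i\geq1}r_i\Bigr)^{1-n}.
\end{equation}

\subsection{Conjugate points and periodic flows}
Parallel transport along a minimal geodesic gives an isometry $v\mapsto v'$ from $S_xM$ to $S_{x'}M$. It satisfies $d(\exp_xtv,\exp_{x'}tv')\leq C_Td(x,x')$ for $0\leq t\leq T$. By induction on $m$,
\begin{equation}\label{eq:lipschitz}
\J_T^m\one_{B(y,\rho)}(x)\leq\J_T^m\one_{B(y,\,\rho+C_T^md(x,x'))}(x').
\end{equation}

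\begin{proof}[Proof of Theorem \ref{thm:conjugate}\,\textup{(i)}]
By \eqref{eq:xray}, $\Psi_{\mathbf r}\leq C(\max_{i\geq1}r_i)^{1-n}$. By the symmetry of $\J$ we also have
\[
\Psi_{\mathbf r}(x)=r_0^{-n}\int f\,\J\one_{B(x,r_0)}\leq Cr_0^{1-n}.
\]
So $\Psi_{\mathbf r}\leq Cr^{1-n}$, and \eqref{eq:maxscale} gives the upper bound.

For the lower bound, note that $\J\geq c\,\J_T$. If $r_i\leq c'r_m$ for all $i<m$, with $c'$ small, then repeated use of \eqref{eq:lipschitz} gives $\Psi_{\mathbf r}(p)\geq c\,r_m^{-n}V_{m,T}(r_m/2)$. Inserting this in \eqref{eq:scales} yields $(\I\J)^m\Phi_\eps(p)\geq c\,\mathcal V_{m,T}(\eps)$.

Finally, suppose that $\exp_pv_0=q$, that $|v_0|<T$, and that the kernel of $\dd\exp_p$ at $v_0$ has dimension $k$. Take $w$ in this kernel and $w'$ orthogonal to it, with $|w|\leq c\sqrt r$ and $|w'|\leq cr$. By Taylor's formula, $\exp_p(v_0+w+w')\in B(q,r)$. Hence $V_{1,T}(r)\geq cr^{n-k/2}$ and $\mathcal V_{1,T}\geq c\Lambda_{k/2}$.
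\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conjugate}\,\textup{(ii)}]
By periodicity, $\J\asymp\J_T$. Using \eqref{eq:lipschitz} twice and the symmetry of $\J_T$, we get
\[
\J_T\one_{B(x,\rho)}(y)\leq C\rho^{-n}\bigl\langle\one_{B(y,\rho)},\J_T\one_{B(x,C\rho)}\bigr\rangle\leq C'\,\J_T\one_{B(y,C'\rho)}(x).
\]
In terms of kernels, this says $\Q_\rho\J_T\leq C\,\J_T\Q_{C\rho}$. We can therefore move all the factors $\Q$ in $\Psi_{\mathbf r}$ to the right. The function $\Q_{Cr_0}\cdots\Q_{Cr_{m-1}}f_{r_m}$ is bounded by $Cr^{-n}$ and supported in $B(q,Cr)$. Hence $\Psi_{\mathbf r}(p)\leq Cr^{-n}V_{m,T}(Cr)$. By \eqref{eq:maxscale}, $(\I\J)^m\Phi_\eps(p)\lesssim\mathcal V_{m,T}(\eps)$. Together with (i), this proves the first claim.

Suppose that $g$ is analytic. By transporting a frame along broken geodesics, we write $V_{m,T}(r)$ as the volume of the preimage of $B(q,r)$ under an analytic map $([0,T]\times\mathbb S^{n-1})^m\to M$. This volume is positive. By \cite{CLR}, the volume of the members of a bounded globally subanalytic family is a polynomial in globally subanalytic functions of the parameter and their logarithms. Globally subanalytic functions of one variable have convergent Puiseux expansions at $0$. Thus $V_{m,T}(r)\sim c_mr^{\theta_m}|\log r|^{b_m}$, with $\theta_m$ rational and $b_m$ a nonnegative integer. Integration gives the last claim.
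\end{proof}

\subsection{Arbitrary surfaces}
Here geodesics of all lengths contribute. We control them by averaging the starting point along a curved arc.

\begin{lemma}\label{lem:arc}
Let $n=2$. Let $\Sigma$ be a short compact arc with nowhere vanishing geodesic curvature, and let $\nu$ be its arclength measure. For $f\geq0$, $0<\rho\leq\overline r$ and $0<\delta\leq1$,
\[
\int\Q_\rho\J f\,\dd\nu\leq C\min\bigl(\rho^{-1/2}\|f\|_1,\ \delta\|f\|_*+\delta^{-1}\|f\|_1\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $\rho$ is small. The left-hand side is at most $C\rho^{-1}\int_{\Sigma_\rho}\J f$, where $\Sigma_\rho$ is the $\rho$-neighbourhood of $\Sigma$. Let $y$ be the signed distance to a slightly longer arc. Along geodesics near $\Sigma$, the curvature assumption gives $|\dot y|+|\ddot y|\geq c$. So the part of a unit segment near $\Sigma$ splits into boundedly many intervals, on each of which $|\dot y|$ or $|\ddot y|$ is bounded below. Consequently the segment spends a time $\mathcal O(\rho^{1/2})$ in $\Sigma_\rho$, and a time $\mathcal O(\rho/\delta)$ in $\Sigma_\rho$ with $|\dot y|\geq\delta$.

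The first fact gives $\J\one_{\Sigma_\rho}\leq C\rho^{1/2}$, and the first bound follows by symmetry of $\J$. For the second bound, write $\int_{\Sigma_\rho}\J f$ as an integral over unit vectors based in $\Sigma_\rho$. Those with $|\dot y|<\delta$ have measure $\mathcal O(\rho\delta)$ and contribute $\mathcal O(\rho\delta\|f\|_*)$. By invariance of the Liouville measure and the second fact, the others contribute $\mathcal O(\rho\delta^{-1}\|f\|_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conjugate}\,\textup{(iii)}]
Let $\gamma_\vartheta$ be the geodesic from $q$ with angle $\vartheta$, and let $j_\vartheta$ be the scalar Jacobi field of this family. The zeros of $j_\vartheta$ are simple. So the conjugate locus is a countable union of smooth curves $\vartheta\mapsto\gamma_\vartheta(t(\vartheta))$, where $j_\vartheta(t(\vartheta))=0$. The velocity of such a curve is $t'(\vartheta)\dot\gamma_\vartheta$. The image of $\{t'=0\}$ has zero length, and elsewhere the geodesic curvature is $|j'_\vartheta(t)/t'|\neq0$. Up to a set of zero length, the conjugate locus is therefore covered by countably many arcs $\Sigma$ as in Lemma \ref{lem:arc} that avoid $q$.

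Apply the lemma to \eqref{eq:xray}, with $\delta^2=\min(1,\max_{i\geq1}r_i)$. This gives $\int\Psi_{\mathbf r}\,\dd\nu\leq Cr^{-1/2}$. By \eqref{eq:maxscale},
\[
\int W_\eps(p,q)\,\dd\nu(p)\leq C\Lambda_{1/2}(\eps).
\]
Hence $\sum_ji_j^{-1}W_{2^{-j}}(p,q)$ is finite for almost every $p\in\Sigma$, where $i_j=j^2\Lambda_{1/2}(2^{-j})$. Since $W_\eps$ is monotone in $\eps$, the upper bound follows. If $\alpha>1/8$, monotone convergence shows that $W_0(\cdot,q)$ is finite almost everywhere on $\Sigma$. The lower bound, and the anomaly for $\alpha\leq1/8$, follow from (i) with $k=1$.
\end{proof}

\subsection{Manifolds without conjugate points}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:focusing} with an exponent $\theta'\in\left]\theta,(n-2)/4\right[$ and with $r=\eps$. Then
\[
\I\J\Phi_\eps(p)\geq c\,\eps^{4\alpha-2n}\bigl\langle\one_{B(p,\eps)},\J\one_{B(q,\eps)}\bigr\rangle\geq c\,\eps^{4\alpha-\theta'}|\log\eps|^{-1-2\alpha}.
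\]
Theorem \ref{thm:formula} gives the result.
\end{proof}

The same lower bound shows that $\eps^{-2n}\langle\one_{B(p,\eps)},\A\one_{B(q,\eps)}\rangle\to\infty$ for every $\alpha$. This is the unboundedness of the kernel of $\A$ mentioned in the introduction.

\begin{proof}[Proof of Corollary \ref{cor:rigidity}]
Suppose that there is no anomalous pair. By Theorem \ref{thm:conjugate}(i), any point conjugate to $p$ equals $p$. The first conjugate time $t:S_pM\to\left]0,\infty\right]$ is continuous, and $\exp_p(t(v)v)=p$ wherever it is finite. By Taylor's formula and the Gauss lemma, $t(v')-t(v)=\mathcal O(|v'-v|^2)$ near such a vector $v$. So $t$ is constant on each component of the open set $\{t<\infty\}$, and by continuity each component is closed. If this set were nonempty, every geodesic from $p$ would have a conjugate point. The universal cover would then contain no ray from a lift of $p$, so it would be compact. This contradicts the assumption on $\pi_1(M)$, and there are no conjugate points.

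Conversely, the kernel of $\K$ is bounded on a flat torus, by direct summation, and on an Anosov manifold, by \cite{CGLT}. Then $\T\Phi_0$ is bounded, so there is no anomalous pair by the proof of Theorem \ref{thm:formula}. To conclude, recall that the Anosov metrics form the $C^2$ interior of the set of metrics without conjugate points \cite{Ru}, and that a torus without conjugate points is flat \cite{Ho,BI}.
\end{proof}

\appendix
\section{Hyperbolic manifolds with two symmetric hypersurfaces}\label{app:lattices}

We use the standard congruence argument for arithmetic hyperbolic manifolds, which goes back to Millson \cite{Mi}. Distances in this appendix are hyperbolic, and $o$, $\sigma$, $H_\pm$ are as in \S\ref{sec:geometry}.

\begin{lemma}\label{lem:lattice}
For each $n\geq3$ there is $L>0$ such that, for every $\rho>0$, there is a torsion-free cocompact lattice $\Gamma$ of isometries of $\HH^n$, normalized by $\sigma$, with the following properties.
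\begin{enumerate}
\item $d(o,\gamma o)>\rho$ for all $\gamma\in\Gamma\setminus\{1\}$.
\item Distinct $\Gamma$-translates of $H_+$ are at distance greater than $\rho$. The stabilizer of $H_+$ preserves its two sides and acts cocompactly on it. The same holds for $H_-$.
\item $d(\gamma H_+,H_-)\geq2L$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathscr O=\mathbb Z[\sqrt2]$, and use the hyperboloid model for the form
\[
\langle x,x\rangle=-\sqrt2\,x_0^2+x_1^2+\dots+x_n^2 .
\]
Its Galois conjugate is positive definite. Hence the isometries of $\HH^n$ with entries in $\mathscr O$ form a cocompact lattice \cite{BH}. It contains the symmetry $\sigma=\operatorname{diag}(1,-1,\dots,-1)$ at the point $o\in\RR e_0$. Put $w=e_0+2e_n$, $H_+=w^\perp$ and $H_-=\sigma H_+$, and let $L=d(o,H_+)>0$.

Let $\Gamma$ be the subgroup of matrices congruent to the identity modulo a large integer $m$. It is normal, of finite index and torsion-free. The restriction of the form to $w^\perp$ is of the same type, so the stabilizer of $w$ in $\Gamma$ acts cocompactly on $H_+$.

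Fix $x,x'\in\mathscr O^{n+1}$. For $\gamma\in\Gamma$, the number $\xi=\langle\gamma x,x'\rangle-\langle x,x'\rangle$ lies in $m\mathscr O$. Its Galois conjugate is bounded independently of $\gamma$ and $m$. Since the norm of $\xi$ is an integer multiple of $m^2$, either $\xi=0$ or $|\xi|\geq cm^2$. If $x=x'$ and $\xi=0$, then $\gamma x-x$ is isotropic, and so it vanishes because the conjugate form is definite.

Apply this to the pairs $(e_0,e_0)$, $(w,w)$ and $(w,\sigma w)$. After normalization, the absolute values of these inner products are the hyperbolic cosines of the distances in (i), (ii) and (iii), whenever they are at least $1$. In the first case $\xi=0$ forces $\gamma o=o$, hence $\gamma=1$. In the second it forces $\gamma w=w$. In the third it gives the distance $2L$. In all other cases the distance tends to infinity with $m$, which proves the lemma.
\end{proof}

\end{document}
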